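\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\pt}{\partial_t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\sE}{\mathsf E}
\newcommand{\sI}{\mathsf I}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\newcommand{\hull}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Viscoelasticity with critically oscillating forces]
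{Averaging of equations of viscoelasticity\\
with critical nonlinearities\\ and critically oscillating forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem in a bounded domain of $\R^3$ for
$$
\partial_{tt}u-\kappa(0)\Delta u-\int_0^\infty\kappa'(s)\Delta u(t-s)\dd s+f(u)
=g_0(t)+\eps^{-\rho}g_1(t/\eps),
$$
where $f$ grows with order $p\in[1,3]$, the critical value included. We construct the uniform attractors $\A^\eps$ and prove that they are bounded independently of $\eps$ for every $\rho\in[0,1]$. Smallness of $g_1$ is required only when $p=3$, $\rho=1$ and $\kappa'$ is bounded. For $\rho<1$, the attractors converge to the attractor of the averaged equation. Both ranges of $\rho$ are optimal. For $\rho=1$ and periodic $g_1$, convergence holds up to an explicit correction of the velocity. The proofs rest on a new lower bound for the energy that the memory removes from a large solution.
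\end{abstract}

\maketitle

\section{Introduction}

\noindent
On a smooth bounded domain $\Omega\subset\R^3$, and for $t>\tau$, consider the equation of viscoelasticity
\begin{equation}
\label{BASE}
\partial_{tt}u-\kappa(0)\Delta u-\int_0^\infty\kappa'(s)\Delta u(t-s)\dd s+f(u)=g^\eps(t),
\qquad u_{|\partial\Omega}=0.
\end{equation}
The force depends on the parameters $\rho\geq0$ and $\eps\in[0,1]$ through
$$
g^\eps(t)=g_0(t)+\eps^{-\rho}g_1(t/\eps)\quad\text{if }\eps>0,\qquad g^0=g_0.
$$
The kernel $\kappa$ is convex and decreases to $1$. The model nonlinearity is $f(u)=|u|^{p-1}u$ with $1\leq p\leq3$. There is no friction, so energy is lost only through the convolution term. With the kernel $\mu=-\kappa'$ and the history variable $\eta^t(s)=u(t)-u(t-s)$ of Dafermos~\cite{DAF}, the equation becomes
\begin{equation}
\label{SYS}
\begin{cases}
\displaystyle\partial_{tt}u-\Delta u-\int_0^\infty\mu(s)\Delta\eta(s)\dd s+f(u)=g^\eps(t),\\
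\pt\eta=-\partial_s\eta+\pt u,\qquad \eta^t(0)=0,
\end{cases}
\end{equation}
and generates a process on the energy space $\HH$.

Chepyzhov, Conti and Pata~\cite{CCP} constructed the uniform attractor $\A^\eps$ of this process for $p<3$. Their main results, Theorems 8.1 and 9.1 in~\cite{CCP}, state that
\begin{equation}
\label{GOAL}
\sup_{\eps\in[0,1]}\|\A^\eps\|_\HH<\infty
\qquad\text{and}\qquad
\lim_{\eps\to0}\dist_\HH(\A^\eps,\A^0)=0
\end{equation}
when $p<3$ and $\rho<1$. For $p=1$, the first relation is also given at $\rho=1$. They assume that the primitives of $g_1$ are suitably bounded in the Sobolev space of order $\vartheta=\max\{1,3(p-1)/(p+1)\}$.

\smallskip
Our purpose is to reach the critical values of both parameters. For the same class of kernels, and with $\vartheta=1$ for every $p$, we prove the following.
\begin{itemize}
\item The attractors exist for all $p\in[1,3]$ (Theorem~\ref{ThAtt}).
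\item They are uniformly bounded for all $(p,\rho)\in[1,3]\times[0,1]$. If $p=3$, $\rho=1$ and $\mu$ is bounded, we need the primitives of $g_1$ to be small (Theorem~\ref{ThBdd}).
\item They converge to $\A^0$ for all $p\in[1,3]$ and $\rho<1$. In the bounded cases with $\rho=1$ and $g_1$ periodic, they converge up to a correction of the velocity (Theorem~\ref{ThConv}).
\item Boundedness fails for $\rho>1$, and convergence to $\A^0$ fails in general for $\rho=1$ (Proposition~\ref{PrSharp}).
\end{itemize}
One case of the boundedness problem is left open: $p=3$ and $\rho=1$, with a bounded kernel and a large $g_1$.

The main step is the estimate
\begin{equation}
\label{KEY}
\text{dissipation over a fixed time interval}\ \geq\ k\,(\text{energy})^{\frac{p+3}{2(p+1)}}
\end{equation}
for large solutions (Theorem~\ref{ThLow}). The following heuristic explains the exponent. A solution of amplitude $\lambda$ has energy $\lambda^{p+1}$ and oscillates with frequency $\lambda^{(p-1)/2}$, while the memory acts only on its gradient. To keep the gradient small, neighbouring points must stay in phase, and hence must have the same amplitude. This is incompatible with the boundary condition. A transition layer of width $\lambda^{-(p-1)/2}$ then costs $\lambda^{(p+3)/2}$, whereas for $\rho\leq1$ the force supplies at most a multiple of $\lambda^p$.

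\smallskip
Averaging with singularly oscillating forces was studied for the damped wave equation in~\cite{CPV,VC}, and for nonclassical diffusion with memory in~\cite{ATT}. For the autonomous version of~\eqref{BASE}, see \cite{CP,GMP}. Direct dissipative estimates at $p=3$ were obtained in~\cite{CDP} for a force independent of time. We know of no earlier absorbing set at $p=3$ for an arbitrary translation bounded force. The proof of \eqref{KEY} borrows the relation between frequency and wave vector from Whitham's modulation theory~\cite{WHI}, the test function method of~\cite{MP}, and a Calder\'on--Zygmund decomposition. The compactness argument of \S\ref{SUni} uses the iterated limits of Khanmamedov~\cite{KHA}, and the comparison scheme of \S\ref{SCon} follows \cite{CCP,CPV}.

\begin{remark}
We do not use the estimates of \cite{CCP}, because the proof of \eqref{GOAL} in the arXiv version has a gap when $p>1$. It applies the Gronwall lemma of~\cite{PAT} to
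$$
\Lambda'+\nu\Lambda\leq c\nu^2\Lambda^{2p/(p+1)}+M/\nu\qquad(\nu>0\text{ small}),
$$
and needs an asymptotic bound that is linear in $M$. However, a constant function $\Lambda=c'M^{(p+1)/(3-p)}$ satisfies all these inequalities. The existence of $\A^\eps$ for fixed $\eps$ is not affected. Remark~\ref{RemNeu} shows that, for $p>2$, a proof of such uniform bounds has to use the boundary condition.
\end{remark}

\subsection*{Plan of the paper}
Notation, hypotheses and basic identities occupy \S\ref{SNot}--\S\ref{SDyn}. The dissipative estimate is derived from \eqref{KEY} in \S\ref{SDis}, and \eqref{KEY} is proved in \S\ref{SLow}. The existence, boundedness and convergence of the attractors are treated in \S\ref{SUni}, \S\ref{SBdd} and \S\ref{SCon}, respectively.

\section{Notation}
\label{SNot}

\subsection*{General agreement}
Positive constants denoted by $c$ depend only on $\Omega$, $f$ and $\mu$. We write $X\simeq Y$ if $X/c\leq Y\leq cY$. Constants denoted by $C$ may also depend on quantities fixed in the context. Functions on $\Omega$ are extended by zero.

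\smallskip
The norm and inner product of $L^2=L^2(\Omega)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$, and $\|u\|_1=\|\nabla u\|$. We set
$$
\M=L^2_\mu(\R^+;H_0^1),\qquad \HH=H_0^1\times L^2\times\M,\qquad
\|g\|_{\rm tb}^2=\sup_{t\in\R}\int_t^{t+1}\|g(y)\|^2\dd y.
$$
For subsets of $\HH$, the symbol $\dist_\HH$ is the Hausdorff semidistance, and $\|\mathcal B\|_\HH=\sup_{U\in\mathcal B}\|U\|_\HH$.

\section{General Assumptions}

\subsection{Assumptions on the nonlinearity}
We take $f\in\mathcal C^1(\R)$ with $f(0)=0$. For some $p\in[1,3]$ and $d_0>0$, we require
\begin{equation}
\label{hpf}
|f'(u)|\leq c(1+|u|^{p-1}),\qquad f(u)u\geq d_0|u|^{p+1}-c.
\end{equation}
For a large fixed constant $c_F$, the function $F(u)=c_F+\int_0^uf$ satisfies $F(u)\simeq1+|u|^{p+1}$.

\subsection{Assumptions on the external force}
Both $g_0$ and $g_1$ are translation compact in $L^2_{\rm loc}(\R;L^2)$, that is, their time translates form precompact sets. The closure of the set of translates of $g$ is its hull $\hull(g)$. In \S\ref{SBdd} and \S\ref{SCon} we also assume that $G_1(t,\tau)=\int_\tau^tg_1(y)\dd y$ belongs to $H_0^1$ for almost every $t$, and that
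\begin{equation}
\label{hpG}
\sup_{t\geq\tau,\ \tau\in\R}\Big\{\|G_1(t,\tau)\|^2+\int_t^{t+1}\|G_1(y,\tau)\|_1^2\dd y\Big\}\leq\ell_1^2.
\end{equation}
This is condition (8.1) of \cite{CCP} with $\vartheta=1$. The a priori estimates will be proved for the following class of forces.

\begin{definition}
A force $g\in L^2_{\rm loc}([\tau,\infty);L^2)$ is of \emph{type} $(M,\ell)$ if $g=h+\pt G$, with $G\in L^2_{\rm loc}([\tau,\infty);H_0^1)$, and for every $t\geq\tau$
$$
\|G(t)\|^2+\int_t^{t+1}\|h\|^2\leq M^2,\qquad \int_t^{t+1}\|G\|_1^2\leq\ell^2.
$$
\end{definition}

Taking $G=0$, we see that a translation bounded force is of type $(\|g\|_{\rm tb},0)$.

\subsection{Assumptions on the memory kernel}
The kernel $\mu\geq0$ is locally absolutely continuous on $\R^+$, has mass $\kappa_0\in(0,1)$, and satisfies $\mu'+\delta\mu\leq0$ for some $\delta>0$. The limit $\mu(0^+)$ may be infinite, in which case $1/\mu(0^+)=0$.

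\section{The Dynamical Processes}
\label{SDyn}

\noindent
With a general force $g\in L^2_{\rm loc}$, system \eqref{SYS} for $U=(u,\pt u,\eta)$ reads
$$
U'=\mathbb AU+(0,g-f(u),0),\qquad
\mathbb A(u,w,\eta)=\Big(w,\ \Delta\Big[u+\int_0^\infty\mu\eta\dd s\Big],\ -\partial_s\eta+w\Big).
$$
The domain of $\mathbb A$ consists of the vectors with $\eta(0)=0$ whose image lies in $\HH$. We recall the standard facts (see \cite{CP,GP}). The operator $\mathbb A$ generates a contraction semigroup on $\HH$, and $f:H_0^1\to L^2$ is Lipschitz on bounded sets. Each $U_\tau\in\HH$ gives a unique global mild solution $U(t)=S_g(t,\tau)U_\tau$, which depends continuously on $(U_\tau,g)$. Moreover,
\begin{equation}
\label{rep}
\eta^{t+s}(y+s)=\eta^t(y)+u(t+s)-u(t),\qquad t\geq\tau,\quad s,y>0.
\end{equation}

Given a decomposition $g=h+\pt G$, we put $v=\pt u-G$ and
\begin{gather*}
\sigma=\int_0^\infty\mu\nabla\eta\dd s,\qquad m=\int_0^\infty\mu|\nabla\eta|^2\dd s,\qquad
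i=-\frac12\int_0^\infty\mu'|\nabla\eta|^2\dd s,\\
e=\frac12\big(v^2+|\nabla u|^2+m\big)+F(u),\qquad E(t)=\int_\Omega e\dd x,\qquad I(t)=\int_\Omega i\dd x.
\end{gather*}
Then $|\sigma|^2\leq m\leq 2i/\delta$, and
\begin{equation}
\label{eqv}
\pt u=v+G,\qquad \pt v-\dv(\nabla u+\sigma)+f(u)=h.
\end{equation}
For every Lipschitz weight $\varphi=\varphi(x)\geq0$, the following identity holds on $\Omega$:
\begin{equation}
\label{loc}
\frac{\rm d}{{\rm d}t}\int\varphi e+\int\varphi i
=\int\varphi\big[hv+f(u)G+(\nabla u+\sigma)\cdot\nabla G\big]-\int v(\nabla u+\sigma)\cdot\nabla\varphi.
\end{equation}
Indeed, for regular solutions with $f=0$ and $G=0$, this is the usual energy computation. It extends to mild solutions by density, because the case $\varphi=1$, applied to the difference of two approximations, controls the term containing $i$. For the general case, take $g-f(u)$ as the source and add the derivative of $\int\varphi\,(F(u)-G\pt u+G^2/2)$.

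\begin{lemma}
\label{LeInc}
There exist $T\in(0,1]$ and a nondecreasing function $\varsigma:(0,T]\to\R^+$, depending only on $\mu$, such that $\varsigma(0^+)\leq1/\mu(0^+)$ and, for $0<s\leq T$,
$$
\|u(t+s)-u(t)\|_1^2+\|\sigma(t+s)-\sigma(t)\|^2\leq c\,\varsigma(s)\big[I(t)+I(t+s)\big].
$$
\end{lemma}

\begin{proof}
Let $D_su=u(t+s)-u(t)$ and
$$
n(s)=\int_0^\infty\min\{-\mu'(y),-\mu'(y+s)\}\dd y.
$$
Integrating the square of \eqref{rep} against this minimum gives $n(s)\|D_su\|_1^2\leq4[I(t)+I(t+s)]$. Translations are continuous in $L^1(y_0,\infty)$, so $\liminf_{s\to0}n(s)\geq\mu(y_0)$ for every $y_0>0$. Again by \eqref{rep},
$$
\sigma(t+s)-\sigma(t)=\int_0^s\mu\nabla\eta^{t+s}\dd y
+\int_0^\infty[\mu(y+s)-\mu(y)]\nabla\eta^t\dd y+\nabla D_su\int_s^\infty\mu\dd y.
$$
The first two terms have norm at most $(\int_0^s\mu)^{1/2}(\|\eta^{t+s}\|_\M+\|\eta^t\|_\M)$ in total. We can thus take $\varsigma(s)=\sup_{s'\leq s}1/n(s')+\int_0^s\mu$, with $T$ so small that $\varsigma(T)<\infty$.
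\end{proof}

The number $T$ is fixed from now on.

\section{Dissipativity}
\label{SDis}

\subsection{Uniform absorbing sets}

\begin{theorem}
\label{ThDis}
There is $\ell_\star\in(0,\infty]$, depending only on $\Omega,f,\mu$, with the following property. For every $M\geq0$ and $\ell<\ell_\star$, there are a constant $R$ and an increasing function $\mathcal Q$ such that
$$
\|S_g(t,\tau)U_\tau\|_\HH\leq\mathcal Q(\|U_\tau\|_\HH)\e^{-(t-\tau)}+R
$$
for all $t\geq\tau$ and all forces $g$ of type $(M,\ell)$. If $p<3$ or $\mu(0^+)=\infty$, then $\ell_\star=\infty$.
\end{theorem}

The proof relies on the precise form of \eqref{KEY}. Set
$$
\alpha=\frac{p+3}{2(p+1)}.
$$

\begin{theorem}
\label{ThLow}
There is $k_\star\in(0,\infty]$, depending only on $\Omega,f,\mu$, with the following property. For every $k<k_\star$ and $M,\ell\geq0$, there is $E_0$ such that, for any solution with a force of type $(M,\ell)$ and any interval $J\subset[\tau,\infty)$ of length $T$,
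$$
\sE:=\max_JE\geq E_0\quad\text{and}\quad\min_JE\geq\frac\sE2
\qquad\Longrightarrow\qquad\int_JI\dd t\geq k\sE^\alpha.
$$
If $p>1$ and $\mu(0^+)=\infty$, then $k_\star=\infty$.
\end{theorem}

\subsection{Proof of Theorem \ref{ThDis}}
Let $J=[t_0,t_0+T]$ and $\sE=\max_JE$. Take $\varphi=1$ in \eqref{loc}. The integral over $J$ of the modulus of the right-hand side is at most
$$
\mathsf W=c(M+\ell)\sE^{1/2}+c_1\ell\,\sE^{p/(p+1)},
$$
where $c_1$ is a constant of type $c$. Now $\alpha>1/2$ and $\alpha\geq p/(p+1)$, with equality only for $p=3$. Define $\ell_\star=k_\star/c_1$ if $p=3$, and $\ell_\star=\infty$ otherwise. Given $\ell<\ell_\star$, we can choose $k<k_\star$ so that $k\sE^\alpha\geq\mathsf W+1$ for large $\sE$.

If $\min_JE\geq\sE/2$ and $\sE$ is large, Theorem~\ref{ThLow} gives $\int_JI\geq\mathsf W+1$. If $\min_JE<\sE/2$, then \eqref{loc} gives $\int_JI\geq\sE/2-\mathsf W$, and the same inequality follows for large $\sE$. Hence, for some $E_1$ depending on $M$ and $\ell$,
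$$
E(t_0+T)\leq\max\{E(t_0)-1,E_1\}.
$$
Besides, $\sE\leq E(t_0)+\mathsf W$ implies $\sE\leq2E(t_0)+C$. By iteration,
$$
E(t)\leq2\max\{E(\tau)+1-(t-\tau),E_1\}+C\leq2\e^{E(\tau)}\e^{-(t-\tau)}+C.
$$
Since $\|U\|_\HH\leq cE+M$, the theorem follows. \qed

\begin{remark}
\label{RemNeu}
The theorem is false for $2<p\leq3$ if $-\Delta$ is replaced by $1-\Delta$ with Neumann conditions. Take $\mu(s)=\kappa_0\e^{-s}$ and $f(u)=|u|^{p-1}u$. Let $u(t)$ solve $u''+(1+\kappa_0)u+f(u)=0$ with large amplitude $\lambda$. This function has zero mean and period $\eps\simeq\lambda^{-(p-1)/2}$, and it solves the Neumann problem with
$$
g(t)=-\int_0^\infty\mu(s)u(t-s)\dd s=O(\lambda\eps).
$$
Thus $g(t)=\eps^{-\rho}g_1(t/\eps)$ with $\rho=(3-p)/(p-1)<1$, where $g_1$ is $1$-periodic, has zero mean, and is bounded independently of $\lambda$. The primitive of $g$ tends to zero as $\lambda\to\infty$, while the energy of the periodic orbit tends to infinity.
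\end{remark}

\section{A Lower Bound for the Dissipation}
\label{SLow}

\noindent
This section proves Theorem~\ref{ThLow}. We may take $J=[0,T]$, and we assume $\sE/2\leq E\leq\sE$ on $J$. Write
$$
J'=[T/3,2T/3],\qquad \sI=\int_JI\dd t,\qquad \sD=1+M^2+\ell^2+\sI.
$$

\subsection{A preliminary lemma}

\begin{lemma}
\label{LeVir}
We have $\sE\leq c\sD+c\int_{J'}\int_\Omega|u|^{p+1}$. If $p=1$, then $\sE\leq c\sD$.
\end{lemma}

\begin{proof}
Let $\tilde u$ be $u$ minus its time average over $J'$. By Lemma~\ref{LeInc}, $\int_{J'}\|\tilde u\|_1^2\leq c\sD$. Fix a nonzero smooth function $\zeta$ with compact support inside $J'$, and put
$$
X=\int\zeta^2\|v\|^2\dd t,\qquad Y=\int_{J'}\int_\Omega|f(u)\tilde u|.
$$
Testing the second equation in \eqref{eqv} with $\zeta^2\tilde u$ and with $\zeta^2u$, we get
\begin{align*}
X&\leq c(\sE\sD)^{1/2}+c\sD+cY,\\
\int\zeta^2\big[\|u\|_1^2+\la f(u),u\ra\big]\dd t&\leq X+c(X\sE)^{1/2}+c(\sE\sD)^{1/2}.
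\end{align*}
Since $\sE\leq c\int\zeta^2E$, Young's inequality yields $\sE\leq c(X+\sD)$, and then $\sE\leq c(\sD+Y)$. Finally, $Y\leq c+c\int_{J'}\int_\Omega|u|^{p+1}$, and for $p=1$ also $Y\leq c(\sE\sD)^{1/2}$.
\end{proof}

This settles the case $p=1$. From now on $1<p\leq3$ and $\beta=(p-1)/2$.

\subsection{Rescaling}
\label{SSres}
For $0<r\leq T/100$, let $K=r^{-1/\beta}$. Until the end of \S\ref{SSmeas}, the letters $u,v,\sigma,G,h,m,i$ denote the functions
$$
K^{-1}u,\quad rK^{-1}v,\quad rK^{-1}\sigma,\quad rK^{-1}G,\quad K^{-p}h,\quad K^{-p-1}m,\quad rK^{-p-1}i,
$$
evaluated at $(rt,rx)$, for $t\in J_r=[0,T/r]$ and $x\in\R^3$. The numbers $\sE$ and $\sI$ keep their meaning. Relations \eqref{eqv} and \eqref{loc} hold on $\Omega_r=r^{-1}\Omega$, with $f$ replaced by $f_r(q)=K^{-p}f(Kq)$ and $F$ by $c_F+\int_0^qf_r$. We have $|\sigma|^2\leq m$ and
\begin{equation}
\label{fr}
|f_r'(q)|\leq c(r^2+|q|^{p-1}),\qquad f_r(q)q\geq d_0|q|^{p+1}-cK^{-p-1}.
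\end{equation}
In particular, $e\simeq1+v^2+|\nabla u|^2+m+|u|^{p+1}$ on $\R^3$. Define
\begin{multline*}
\gamma=h^2+G^2+|\nabla G|^2\\
+\int_{|s|\leq3,\ t+s\in J_r}\big[|\nabla u(t+s)-\nabla u(t)|^2+|\sigma(t+s)-\sigma(t)|^2\big]\dd s,
\end{multline*}
and, for $z=(t,x)\in\R^4$,
$$
\Gamma(z)^2=\int_{J_r\times\R^3}\e^{-|z-z'|/2}\gamma(z')\dd z',\qquad
\Xi(z)=\int_{J_r\times\R^3}\e^{-|z-z'|/2}(m+i)(z')\dd z'.
$$
Then $|\nabla_z\Gamma^2|\leq\Gamma^2$ and $|\nabla_z\Xi|\leq\Xi$. By scaling and Lemma~\ref{LeInc},
\begin{equation}
\label{total}
r^4K^{p+1}\int_{\R^4}\Gamma^2\leq c\big(M^2+\ell^2+\varsigma(3r)\sI\big),\qquad
r^4K^{p+1}\int_{\R^4}\Xi\leq c\,\sI.
\end{equation}

Let $z_0=(t_0,x_0)$ lie in the slab $\mathcal S=(2,T/r-2)\times\R^3$. A bar denotes the time average over $(t_0-1,t_0+1)$, and $\tilde u=u-\bar u$. The \emph{amplitude} at $z_0$ is
$$
a(z_0)=\int_{Q_1(z_0)}|\tilde u|,\qquad Q_j(z_0)=(t_0-j,t_0+j)\times B_j(x_0).
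$$
It is continuous on $\mathcal S$. When the origin is moved to $z_0$, the definition of $\Gamma$ gives
\begin{equation}
\label{small}
\int_{-2}^2\int_{\R^3}\e^{-|x|/2}\big[|\nabla\tilde u|^2+|\sigma-\bar\sigma|^2+h^2+G^2+|\nabla G|^2\big]\leq c\,\Gamma(z_0)^2.
\end{equation}

\begin{lemma}
\label{LeLoc}
If $z_0\in\mathcal S$ and $\Gamma(z_0)\leq1$, then
$$
\max_{|t-t_0|\leq2}\int_{\R^3}\e^{-|x-x_0|}e(t,x)\dd x\leq c\big(1+a(z_0)^{p+1}+\Xi(z_0)\big).
$$
\end{lemma}

\begin{proof}
Move the origin to $z_0$. Put $\varphi=\e^{-|x|}$, $\EE(t)=\int\varphi e$ and $\EE_*=\max_{[-2,2]}\EE$, and note that $\EE\geq1/c$. Let
$$
\|w\|_\sharp^2=\int\e^{-|x|/2}(w^2+|\nabla w|^2).
$$
Since $2/(p+1)\geq1/2$, the Sobolev inequality applied to $\varphi^{1/(p+1)}w$ gives
\begin{equation}
\label{sob}
\int\varphi|f_r(u)w|\leq c\,\EE^{p/(p+1)}\|w\|_\sharp.
\end{equation}
Thus \eqref{loc} implies
$$
|\EE'|\leq c(1+\|G\|_\sharp)\EE+\int\varphi(i+h^2+|\nabla G|^2).
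$$
By \eqref{small} and the Gronwall lemma, used in both time directions,
\begin{equation}
\label{harn}
\EE_*\leq c\min_{[-2,2]}\EE+c(1+\Xi).
\end{equation}

The Poincar\'e inequality for the measure $\e^{-|x|/2}\dd x$ and \eqref{small} give $\int_{-1}^1\|\tilde u\|_\sharp\dd t\leq c(1+a)$. Also $\int\varphi(u^2+\tilde u^2)\leq c\EE_*^{2/(p+1)}$. Fix a nonzero $\zeta\in\mathcal C_c^\infty(-1,1)$. Testing \eqref{eqv} with $\zeta^2\varphi\tilde u$ and using \eqref{sob}, we obtain
$$
X:=\iint\zeta^2\varphi v^2\leq c\,\EE_*^{p/(p+1)}(1+a).
$$
Testing with $\zeta^2\varphi u$, we obtain
$$
\iint\zeta^2\varphi\big[|\nabla u|^2+f_r(u)u\big]\leq X+c\,\EE_*^{1/2}\big(1+\Xi^{1/2}+\EE_*^{1/(p+1)}\big).
$$
Together with $\iint\zeta^2\varphi m\leq c\,\Xi$, these inequalities bound $\int\zeta^2\EE$, and hence the minimum in \eqref{harn}. As $\frac12+\frac1{p+1}<1$, Young's inequality completes the proof.
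\end{proof}

\subsection{The local frequency}
Where $\Gamma$ is small and the amplitude is large, the solution is almost periodic in time. The next lemma assigns to it a frequency $\omega$ and a wave vector $\mathbf k$.

\begin{lemma}
\label{LePhase}
There are constants $b,N_0\geq1$, depending only on $\Omega,f,\mu$, with the following property. For all $N'>N\geq N_0$ there are $\nu\in(0,1]$ and $C$ such that, if $r\leq\nu$, the open set
$$
\mathcal O=\{z\in\mathcal S:\ N<a<N',\ \Gamma<\nu,\ \Xi<N^{p+1}\}
$$
carries a locally Lipschitz function $\omega$ and a vector field $\mathbf k$ satisfying
$$
\nabla\omega=\pt\mathbf k,\qquad|\mathbf k|+|\pt\omega|+|\nabla\omega|\leq C\Gamma,\qquad
b^{-1}a^\beta\leq\omega\leq b\,a^\beta.
$$
\end{lemma}

\begin{proof}
In this proof, $C$ may depend on $N$ and $N'$, while $c$ does not.

\smallskip\noindent
\textbf{Step I. Limit profiles.}
Consider a sequence of solutions, scales $r_n\to0$ and points of the corresponding slabs, each moved to the origin, at which
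\begin{equation}
\label{seq}
\Gamma_n\to0,\qquad N\leq a_n\leq N',\qquad\Xi_n\leq N^{p+1}.
\end{equation}
For large $n$, the ball $B_2$ lies in the rescaled domain. Otherwise $\tilde u_n$ would vanish on a fixed proportion of $B_3$, and the Poincar\'e inequality would give $a_n\leq c\Gamma_n$.

By Lemma~\ref{LeLoc}, $u_n$ is bounded in $L^\infty(-2,2;H^1(B_2))$ and $\pt u_n$ in $L^2(Q_2)$. Along a subsequence, $u_n\to u$ in $\mathcal C([-2,2];L^4(B_2))$, $\sigma_n\rightharpoonup\sigma$ in $L^2(Q_2)$, and $f_{r_n}\to f_*$ locally uniformly. By \eqref{fr}, the function $f_*$ is locally Lipschitz, and
\begin{equation}
\label{fstar}
f_*(q)q\simeq|q|^{p+1}.
\end{equation}
By \eqref{small}, $\nabla u$ and $\sigma$ are independent of $t$. Hence $u=u_1(x)+u_2(t)$, with $u_1\in H^1(B_2)$ and $u_2$ continuous, and
\begin{equation}
\label{lim}
u_2''+f_*(u_1+u_2)=\dv(\nabla u_1+\sigma),\qquad\|\sigma\|_{L^2(Q_2)}\leq cN^{(p+1)/2}.
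\end{equation}
The amplitude $a$ of $u$ belongs to $[N,N']$, so $u_2$ is not constant.

We claim that $u_1$ is constant if $N_0$ is large. If it is not, the essential ranges $\mathcal Y_1$ of $u_1$ and $\mathcal Y_2$ of $u_2$ are nondegenerate intervals. By \eqref{lim}, for $q,q'\in\mathcal Y_2$ the difference $f_*(y+q)-f_*(y+q')$ does not depend on $y\in\mathcal Y_1$. Thus $f_*$ is affine on $\mathcal Y_1+\mathcal Y_2$. Since $p>1$, \eqref{fstar} shows that this interval does not contain $0$. So $u$ has a constant sign. Test \eqref{lim} with $\zeta^{\,l}$, where $l=2p/(p-1)$ and $\zeta\in\mathcal C_c^\infty(Q_2)$ is a cutoff equal to $1$ on $Q_1$. This gives
$$
\int\zeta^{\,l}|u|^p\leq c\int\zeta^{\,l-2}|u|+cN^{(p+1)/2}\leq\frac12\int\zeta^{\,l}|u|^p+cN^{(p+1)/2}.
$$
Hence $N^p\leq a^p\leq cN^{(p+1)/2}$, which is false for large $N_0$.

Therefore $u=u(t)$. The two sides of \eqref{lim} now depend on different variables, so
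$$
u''+f_*(u)=\varkappa,\qquad\varkappa\text{ constant},\quad|\varkappa|\leq ca^{(p+1)/2}.
$$
Let $V(q)=\int_0^qf_*-\varkappa q$. We have $\max|u|\geq a/c$ and $(p+1)/2<p$. For large $N_0$, the conserved quantity $\frac12(u')^2+V(u)$ thus equals $\lambda^{p+1}$ for some $\lambda\geq a/c$, and $|\varkappa|/\lambda^p$ is as small as we wish. By \eqref{fstar}, we have $|V(q)|\leq\lambda^{p+1}/2$ when $|q|$ is below a small fixed multiple of $\lambda$, and $qV'(q)\simeq|q|^{p+1}$ beyond it. So $\{V\leq\lambda^{p+1}\}$ is an interval $[q_-,q_+]$ with $\pm q_\pm\simeq\lambda$, and
$$
(u')^2\simeq\lambda^{p-1}(q_+-u)(u-q_-).
$$
It follows that $u$ is periodic with period $\sP_*\simeq\lambda^{-\beta}$, and $\sP_*\leq1/20$ for large $N_0$. It also follows that the mean of $|u-\bar u|$ over a period is $\simeq\lambda$, whence $\lambda\simeq a$. In conclusion, $u'$ has exactly two zeros in each period, and
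\begin{equation}
\label{prof}
\sP_*\simeq a^{-\beta},\qquad|u'|+|u''|\geq1/C,\qquad\|u\|_{W^{3,\infty}}\leq C.
\end{equation}

\smallskip\noindent
\textbf{Step II. Zeros of the smoothed velocity.}
Let $\varrho$ be a time mollifier supported in $(-\varpi,\varpi)$. By \eqref{prof}, we can fix $\varpi\leq1/4$, depending on $N$ and $N'$, so that for every limit profile the functions $(1-s)u'+s\,\varrho*u'$, $0\leq s\leq1$, have only simple zeros. Then $\varrho*u'$ has exactly two zeros in each period. Fix $\phi\in\mathcal C_c^\infty(B_1)$ with $\phi\geq0$ and $\int\phi=1$. For any rescaled solution, define the smooth function
$$
\Psi(t,x)=\iint\varrho'(t-t')\phi(x'-x)u(t',x')\dd x'\dd t'.
$$
Since $\int\varrho'=0$, estimate \eqref{small} gives
\begin{equation}
\label{gradPsi}
|\nabla\Psi(t,x_0)|\leq C\Gamma(z_0),\qquad|t-t_0|\leq1.
\end{equation}

We claim that, for suitable $\nu$ and $C$, the following holds whenever $r\leq\nu$ and $z_0\in\mathcal O$. At all the zeros of $\Psi(\cdot,x_0)$ in $[t_0-1,t_0+1]$ we have $|\pt\Psi|\geq1/C$. The zeros $t_1<\dots<t_k$ at which $\pt\Psi<0$ satisfy
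\begin{equation}
\label{gaps}
t_1<t_0-\tfrac34,\qquad t_k>t_0+\tfrac34,\qquad|t_{j+1}-t_j-\sP|\leq C\Gamma(z_0),
\end{equation}
for some number $\sP\simeq a(z_0)^{-\beta}$.

If the claim fails for $\nu=1/n$ and $C=n$, for every $n$, we obtain a sequence as in \eqref{seq}. It is thus enough to prove the claim along the subsequence of Step I, for large $n$ and with $C$ independent of $n$. We omit the index $n$ and call the limit profile $u_*$. Put $\psi=\int\phi\tilde u$, $w=\int\phi v$, and
$$
\mathfrak f(q)=\int\phi f_r(\bar u+q)\dd x+\int\nabla\phi\cdot(\nabla\bar u+\bar\sigma)\dd x.
$$
By \eqref{eqv}, we have $\psi'=w+R_1$ and $w'=-\mathfrak f(\psi)+R_2$, where $R_1=\int\phi G$ and
$$
R_2=\int\phi h-\int\nabla\phi\cdot(\nabla\tilde u+\sigma-\bar\sigma)-\int\phi\big[f_r(u)-f_r(\bar u+\psi)\big].
$$
By Lemma~\ref{LeLoc}, the functions $\psi$ and $w$ are bounded on $[-2,2]$, the functions $u$ and $\bar u$ are bounded in $L^{p+1}(B_1)$, and $\mathfrak f$ is bounded and Lipschitz on bounded sets. All these bounds are uniform in $n$. The last integral in $R_2$ is therefore at most
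$$
C\|\tilde u-\psi\|_{L^{p+1}(B_1)}\leq C\|\nabla\tilde u\|_{L^2(B_1)}.
$$
Thus $R_1$ and $R_2$ have norm at most $C\Gamma$ in $L^2(-2,2)$.

Let $\psi_\circ$ solve $\psi_\circ''+\mathfrak f(\psi_\circ)=0$ with initial data $(\psi(0),w(0))$. The Gronwall lemma gives $|\psi-\psi_\circ|\leq C\Gamma$ on $[-2,2]$. Hence $\psi_\circ\to u_*-\bar u_*$ uniformly. The convergence holds in $\mathcal C^2$, because $\psi_\circ'''$ is bounded. In particular, $\psi_\circ'$ has two zeros whose distance tends to $\sP_*/2$. By uniqueness for the differential equation, $\psi_\circ$ is even about each of them. So it is periodic, with a period $\sP\to\sP_*$.

On $[-\frac32,\frac32]$, the function $\Psi(\cdot,0)=\varrho'*\psi$ differs by at most $C\Gamma$ in $\mathcal C^1$ from the $\sP$-periodic function $\varrho'*\psi_\circ$. Both converge in $\mathcal C^1$ to $\varrho*u_*'$, which has two simple zeros in each period. Their corresponding zeros are thus at distance at most $C\Gamma$, and the claim follows.

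\smallskip\noindent
\textbf{Step III. The phase.}
Fix $z_0\in\mathcal O$. Note that $\Gamma(z_0)>0$, since $\gamma\equiv0$ would imply $a=0$. By the implicit function theorem, the zeros $t_j$ extend to smooth functions $t_j(x)$ near $x_0$. By \eqref{gradPsi} and continuity, we have $|\nabla t_j|\leq C\Gamma(z_0)$ near $x_0$, and \eqref{gaps} persists with a larger $C$. Define
$$
\theta(t,x)=j+\frac{t-t_j(x)}{t_{j+1}(x)-t_j(x)},\qquad t_j(x)\leq t\leq t_{j+1}(x).
$$
For small $\nu$, this function is Lipschitz, and $|\nabla\theta|+|\pt\theta-1/\sP|\leq C\Gamma(z_0)$. Near $z_0$, put
$$
\omega(t,x)=\theta(t+\tfrac12,x)-\theta(t-\tfrac12,x),\qquad
\mathbf k(t,x)=\int_{-1/2}^{1/2}\nabla\theta(t+s,x)\dd s.
$$
A different choice of $z_0$ changes $\theta$ only by an integer, so $\omega$ and $\mathbf k$ are well defined on $\mathcal O$. They satisfy $\nabla\omega=\pt\mathbf k$ and
$$
|\mathbf k|+|\nabla\omega|+|\pt\omega|+|\omega-1/\sP|\leq C\Gamma.
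$$
After a further reduction of $\nu$, we obtain $\omega\simeq a^\beta$.
\end{proof}

\subsection{The measure of the set of large values}
\label{SSmeas}
Given $N\geq N_0$, define $N'$ by $(N')^\beta=4b^2N^\beta$. Let $\nu$ be given by Lemma~\ref{LePhase}, and put $\Lambda=NK$. Since $N'\simeq N$, Lemma~\ref{LeLoc} provides $c_0$, independent of $N$, such that
\begin{equation}
\label{c0}
a(z)\leq N',\quad\Gamma(z)\leq1,\quad\Xi(z)\leq N^{p+1}\quad\Longrightarrow\quad\int_{Q_1(z)}|u|^{p+1}\leq c_0N^{p+1}.
\end{equation}

\begin{lemma}
\label{LeMeas}
Let $\Sigma$ be the set of points $z=(t,x)$ with $rt\in J'$ at which the conclusion of \eqref{c0} fails. There is $C_N\geq1$ such that, for $r\leq\nu$,
$$
r^4\Lambda^{p+1}|\Sigma|\leq c\big(1+N^{-\beta}\sE^{1/3}\Lambda^{(p-5)/6}\big)\sD_N(r),
$$
where $c$ is independent of $N$ and
$$
\sD_N(r)=\sI+C_N\big(M^2+\ell^2+\varsigma(3r)\sI\big).
$$
\end{lemma}

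\begin{proof}
Choose a smooth function $\chi:\R\to[0,1]$ equal to $0$ below $2bN^\beta$ and to $1$ above $3bN^\beta$. On the open set $\mathcal U=\{z\in\mathcal S:\Gamma<\nu,\ \Xi<N^{p+1}\}$, define
$$
(\Pi,\mathbf m)=
\begin{cases}
(0,0)&\text{if }a\leq N,\\
(\chi(\omega),\chi'(\omega)\mathbf k)&\text{if }N<a<N',\\
(1,0)&\text{if }a\geq N'.
\end{cases}
$$
As $b^{-1}a^\beta\leq\omega\leq ba^\beta$, this pair is locally constant near the sets $\{a=N\}$ and $\{a=N'\}$. On $\mathcal O$, the relation $\nabla\omega=\pt\mathbf k$ gives
$$
\nabla\Pi-\pt\mathbf m=-\chi''(\omega)\,\pt\omega\,\mathbf k,
$$
and the right-hand side is quadratic in the small quantities. Hence, on $\mathcal U$,
$$
|\nabla\Pi-\pt\mathbf m|+|\mathbf m|^2+|\pt\Pi|^2\leq C\Gamma^2,
$$
with $C\geq\nu^{-2}$ depending on $N$. Set $\mathcal B=C\Gamma^2+N^{-p-1}\Xi$. By \eqref{total},
\begin{equation}
\label{intB}
r^4\Lambda^{p+1}\int_{\R^4}\mathcal B\leq c\,\sD_N(r).
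\end{equation}

Let $\xi=\xi_0(\Gamma^2/\nu^2)\,\xi_0(\Xi/N^{p+1})$, where $\xi_0:\R\to[0,1]$ is smooth and equals $1$ below $1/3$ and $0$ above $2/3$. Then $|\nabla_z\xi|\leq c$, and $\xi=1$ wherever $\mathcal B<1/3$. The functions $W=\xi\Pi$ and $\mathbf M=\xi\mathbf m$, extended by zero, thus satisfy on $\mathcal S$
\begin{equation}
\label{WM}
\nabla W=\pt\mathbf M+\mathbf R,\qquad|\mathbf R|+|\mathbf M|^2+|\pt W|^2\leq c\mathcal B.
\end{equation}
Here $\mathbf R=\xi(\nabla\Pi-\pt\mathbf m)+\Pi\nabla\xi-\mathbf m\,\pt\xi$. Note that $0\leq W\leq1$, and that $W$ vanishes when $x$ is at distance more than $1$ from $\Omega_r$.

For $y\in\R^3$, let $D_yW=W(t,x+y)-W(t,x)$. By \eqref{WM},
$$
D_yW=\int_0^1y\cdot(\pt\mathbf M+\mathbf R)(t,x+sy)\dd s.
$$
Take a cutoff $\zeta(t)$ equal to $1$ for $rt\in J'$, supported where $T/6<rt<5T/6$, and with $|\zeta'|\leq cr$. Multiply the last identity by $\zeta^2D_yW$ and integrate by parts in time. Using $|D_yW|\leq1$ and \eqref{WM}, we find
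$$
\int\zeta^2|D_yW|^2\leq c|y|\int\mathcal B+cr|y|\Big(\int\zeta^2|D_yW|^2\Big)^{1/2}\Big(\int\mathcal B\Big)^{1/2}.
$$
Consequently,
\begin{equation}
\label{besov}
\int\zeta^2|D_yW|^2\leq c|y|\int\mathcal B\qquad\text{whenever }|y|\leq c/r.
\end{equation}

If $W(z)\neq0$, then $a(z)>N$, and so $\int_{Q_1(z)}|u|^{p+1}\geq N^{p+1}/c$. On the other hand, $\int|u(t)|^{p+1}\dd x\leq cr^{-3}K^{-p-1}\sE$ for every $t\in J_r$. The set $\{x:W(t,x)\neq0\}$ thus has measure at most $c\min\{d,1/r\}^3$, where
$$
d=r^{-1}(\sE/\Lambda^{p+1})^{1/3}=N^{-\beta}\sE^{1/3}\Lambda^{(p-5)/6}.
$$
Let $B$ be the ball centred at $0$ whose volume is twice this bound. For each $(t,x)$, we have $W(t,x+y)=0$ for at least half of the points $y\in B$. Averaging \eqref{besov} over $B$ gives
$$
\int\zeta^2W^2\leq cd\int\mathcal B.
$$
By \eqref{c0}, at every point of $\Sigma$ either $W=1$ or $\xi\neq1$. Therefore $|\Sigma|\leq c(1+d)\int\mathcal B$, and \eqref{intB} completes the proof.
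\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{ThLow}}
We return to the original variables and fix $N\geq N_0$. Tile $J'\times\R^3$ by nested dyadic cubes, those of generation $j$ having side $2^{-j}T/3$. Let $r_j$ be twice this side, and let $\Lambda_j=Nr_j^{-1/\beta}$. Denote by $\Sigma_j$ the union of the cubes of generation $j$ on which the mean of $|u|^{p+1}$ exceeds $16c_0\Lambda_j^{p+1}$.

After rescaling with $r=r_j$, such a cube has side $1/2$, and lies in $Q_1(z)$ for each of its points $z$. It is thus contained in the set $\Sigma$ of Lemma~\ref{LeMeas}. For $r_j\leq\min\{\nu,T/100\}$, it follows that
\begin{equation}
\label{level}
\Lambda_j^{p+1}|\Sigma_j|\leq c\big(1+N^{-\beta}\sE^{1/3}\Lambda_j^{(p-5)/6}\big)\sD_N(r_j).
\end{equation}

Let $s\in(0,1)$ be a small constant, to be chosen below. For large $\sE$, pick $j_0<j_1$ with
$$
\Lambda_{j_0}\simeq s\,\sE^{1/(p+1)},\qquad\Lambda_{j_1}\simeq\sE^{3/2}.
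$$
Then $j_1-j_0\leq c\log(\sE/s)$. Moreover, $r_{j_0}\to0$ as $\sE\to\infty$. We split the integral of $|u|^{p+1}$ over $J'\times\Omega$ into three parts.
\begin{itemize}
\item The integral outside $\Sigma_{j_0}$ is at most $c\Lambda_{j_0}^{p+1}\leq cs^{p+1}\sE$.
\item For $j_0\leq j<j_1$, the set $\Sigma_j\setminus\Sigma_{j+1}$ is a union of cubes of generation $j+1$ that do not belong to $\Sigma_{j+1}$. The integral over it is at most $c\Lambda_j^{p+1}|\Sigma_j|$.
\item Since $\int_J\int_\Omega u^6\leq c\sE^3$, Jensen's inequality gives $|\Sigma_{j_1}|\leq c\Lambda_{j_1}^{-6}\sE^3$. By H\"older's inequality, the integral over $\Sigma_{j_1}$ is at most $c\Lambda_{j_1}^{p-5}\sE^3\leq c$.
\end{itemize}
We now sum \eqref{level} over $j$. The powers $\Lambda_j^{(p-5)/6}$ decay geometrically, and $\frac13+\frac{p-5}{6(p+1)}=1-\alpha$. Lemma~\ref{LeVir} then yields
$$
\sE\leq cs^{p+1}\sE+c+c\big(\log(\sE/s)+s^{(p-5)/6}N^{-\beta}\sE^{1-\alpha}\big)\sD_N(r_{j_0}).
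$$
Fix $s$, independently of $N$, so that $cs^{p+1}\leq1/2$. Since $\alpha<1$, there is $c_2>0$, independent of $N$, such that
$$
\big(1+C_N\varsigma(3r_{j_0})\big)\sI+C_N(M^2+\ell^2)\geq c_2N^\beta\sE^\alpha
$$
for all $\sE$ above a threshold depending on $N$. As $\varsigma(0^+)\leq1/\mu(0^+)$, the theorem holds with
$$
k_\star=\sup_{N\geq N_0}\frac{c_2N^\beta}{1+C_N/\mu(0^+)}.
$$
This number is infinite when $\mu(0^+)=\infty$. \qed

\section{Uniform Global Attractors}
\label{SUni}

\noindent
The uniform attractor of $S_{g^\eps}$ is the smallest compact subset of $\HH$ that attracts bounded sets as $t-\tau\to\infty$, uniformly in $\tau$. A \emph{complete bounded trajectory} for a force $g$ is a bounded solution $U:\R\to\HH$.

\begin{theorem}
\label{ThAtt}
Let $p\in[1,3]$, $\rho\geq0$ and $\eps\in[0,1]$. The process $S_{g^\eps}$ has a uniform attractor $\A^\eps$, and the attraction is uniform over all the forces in $\hull(g^\eps)$. Each of these forces has a complete bounded trajectory, and $\A^\eps$ is the set of all the values of such trajectories.
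\end{theorem}

\begin{proof}
We use the general theory of processes with a translation compact symbol (see \cite[Chapter IV]{CV} and \cite{CCP2}). It gives all the conclusions if the maps $(U_\tau,g)\mapsto S_g(t,\tau)U_\tau$ are continuous on $\HH\times\hull(g^\eps)$, and some compact set attracts bounded sets uniformly in $\tau$ and $g$. Continuity was recalled in \S\ref{SDyn}. Theorem~\ref{ThDis} with $\ell=0$ gives a uniform absorbing ball.

It remains to prove the following. If $U^n$ are uniformly bounded solutions on $[\tau_n,0]$, with $\tau_n\to-\infty$ and forces $g^n\in\hull(g^\eps)$, then $U^n(0)$ has a convergent subsequence. The closure of the set of all such limits, for solutions in the absorbing ball, is then compact and attracting.

Passing to a subsequence, we may assume that on every bounded interval $g^n$ converges in $L^2(L^2)$, $u^n\to u$ in $\mathcal C(L^4)$, and $\pt u^n\rightharpoonup\pt u$ and $f(u^n)\rightharpoonup f(u)$ in $L^2(L^2)$. The difference $U^n-U^k=(w,\pt w,\eta^n-\eta^k)$ solves the linear system with source
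$$
h=g^n-g^k-f(u^n)+f(u^k).
$$
Let $E_w=\frac12\|U^n-U^k\|_\HH^2$, and let $I_w$ be the corresponding dissipation, so that $E_w'+I_w=\la h,\pt w\ra$. Below, $o(1)$ refers to the iterated limit $k\to\infty$, $n\to\infty$. For $s<0$, the integral $\int_s^0\la f(u^n)-f(u^k),\pt w\ra$ equals
$$
\Big[\int_\Omega F(u^n)+F(u^k)\Big]_s^0-\int_s^0\la f(u^n),\pt u^k\ra-\int_s^0\la f(u^k),\pt u^n\ra,
$$
whose iterated limit is zero. Hence $\int_s^0\la h,\pt w\ra=o(1)$, boundedly for $s$ in bounded sets. For every fixed integer $j$, we deduce that
$$
\int_{-jT}^0I_w\leq C+o(1),\qquad E_w(0)\leq E_w(s)+o(1)\quad(-jT\leq s\leq0),
$$
with $C$ independent of $j$.

Split $[-jT,0]$ into $j$ intervals $J$ of length $T$. On each of them, take a translate $\zeta$ of a fixed smooth nonnegative bump of integral $1$. Test the linear equation with $\zeta(w-\bar w)$ and with $\zeta w$, where $\bar w$ is the average over $J$. Using Lemma~\ref{LeInc} and $\max_J\|w\|=o(1)$, we get
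$$
\int_J\zeta E_w\leq C\Big(\int_JI_w\Big)^{1/2}+o(1).
$$
Summing over the intervals gives $jE_w(0)\leq C\sqrt j+o(1)$. As $j$ is arbitrary, $E_w(0)=o(1)$, and $U^n(0)$ is a Cauchy sequence.
\end{proof}

\section{Uniform Boundedness of the Global Attractors}
\label{SBdd}

\begin{theorem}
\label{ThBdd}
Let $p\in[1,3]$ and $\rho\in[0,1]$, and assume \eqref{hpG}. If $p=3$, $\rho=1$ and $\mu(0^+)<\infty$, assume in addition that $\sqrt2\,\ell_1<\ell_\star$. Then
$$
\sup_{\eps\in[0,1]}\|\A^\eps\|_\HH<\infty.
$$
\end{theorem}

\begin{proof}
The set $\A^0$ is compact, so let $\eps>0$. Every $g\in\hull(g^\eps)$ has the form $\hat g_0+\eps^{-\rho}\hat g_1(\cdot/\eps)$, with $\hat g_0\in\hull(g_0)$ and $\hat g_1\in\hull(g_1)$. By weak lower semicontinuity, the primitive $\hat G_1$ of $\hat g_1$ satisfies \eqref{hpG}. For any $\tau$, we write $g=h+\pt G$ on $[\tau,\infty)$, with
\begin{equation}
\label{split}
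h=\hat g_0,\qquad G(t)=\eps^{1-\rho}\hat G_1(t/\eps,\tau/\eps).
\end{equation}
Since $\eps\lceil1/\eps\rceil\leq2$, the force $g$ is of type $(M,\sqrt2\,\eps^{1-\rho}\ell_1)$, where $M^2=\|g_0\|_{\rm tb}^2+\ell_1^2$.

By the hypotheses, there is $\eps_0>0$ such that $\sqrt2\,\eps_0^{1-\rho}\ell_1<\ell_\star$. For $\eps\leq\eps_0$, Theorem~\ref{ThDis} thus applies with one value of $R$. For $\eps\geq\eps_0$, the forces are of type $(M',0)$ with $M'$ independent of $\eps$, and the theorem applies again. Letting $\tau\to-\infty$, we obtain a common bound for all the complete bounded trajectories.
\end{proof}

\section{Convergence of the Global Attractors}
\label{SCon}

\begin{theorem}
\label{ThConv}
Assume the hypotheses of Theorem~\ref{ThBdd}.
\begin{itemize}
\item[(i)] If $\rho<1$, then $\dist_\HH(\A^\eps,\A^0)\to0$ as $\eps\to0$.
\item[(ii)] Let $\rho=1$, and let $g_1$ be periodic. Denote by $\mathcal G$ its periodic primitive of zero mean, and set $\mathcal K=\{(0,\mathcal G(s),0):s\in\R\}$. Then $\dist_\HH(\A^\eps,\A^0+\mathcal K)\to0$ as $\eps\to0$.
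\end{itemize}
\end{theorem}

\begin{proof}
A point of $\A^\eps$ has the form $U_\eps(0)$, where $U_\eps$ is a complete bounded trajectory for a force $\hat g_0+\pt G$. Fix $\tau<0$. In case (i), we take $G$ as in \eqref{split}. In case (ii), we take $G(t)=\mathcal G(t/\eps+s_0)$ for a suitable $s_0$. Here \eqref{hpG} ensures that $g_1$ has zero mean and that $\mathcal G\in L^2_{\rm loc}(\R;H_0^1)$.

Put $Z=(0,G,0)$. Since $\mathbb AZ=(G,0,G)$, the function $V=U_\eps-Z$ satisfies
$$
V(t)=\e^{(t-\tau)\mathbb A}V(\tau)+\int_\tau^t\e^{(t-s)\mathbb A}(0,\hat g_0-f(u_\eps),0)\dd s+B(t),
$$
where
$$
B(t)=\int_\tau^t\e^{(t-s)\mathbb A}(G(s),0,G(s))\dd s.
$$
Let $U_0(t)=S_{\hat g_0}(t,\tau)V(\tau)$. By Theorems~\ref{ThBdd} and~\ref{ThDis}, both $V$ and $U_0$ are bounded independently of $\eps$ and $\tau$. The local Lipschitz continuity of $f$ and the Gronwall lemma give
$$
\|V(0)-U_0(0)\|_\HH\leq\e^{C|\tau|}\max_{[\tau,0]}\|B\|_\HH.
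$$
For fixed $\tau$, the right-hand side tends to zero as $\eps\to0$, uniformly over the trajectories. In case (i), the maximum is at most $c(1+|\tau|)\ell_1\eps^{1-\rho}$. In case (ii), approximate $(\mathcal G,0,\mathcal G)$ in $L^1$ over a period by a trigonometric polynomial with no constant term and with coefficients in the domain of $\mathbb A$. For this polynomial, an integration by parts shows that the integral defining $B$ is $O(\eps)$.

By Theorem~\ref{ThAtt}, $\dist_\HH(U_0(0),\A^0)\to0$ as $\tau\to-\infty$, uniformly in $\eps$ and over the trajectories. Finally, $\|Z(0)\|_\HH\leq\ell_1\eps^{1-\rho}$ in case (i), and $Z(0)\in\mathcal K$ in case (ii). We conclude by letting first $\eps\to0$ and then $\tau\to-\infty$.
\end{proof}

The last result shows that the ranges of $\rho$ cannot be enlarged.

\begin{proposition}
\label{PrSharp}
Let $g_1\neq0$ satisfy \eqref{hpG}. If $\rho>1$, then $\|\A^\eps\|_\HH\to\infty$ as $\eps\to0$. If $\rho=1$, then
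$$
\liminf_{\eps\to0}\dist_\HH(\A^\eps,\A^0)\geq\frac12\Big(\sup_{t\geq\tau}\|G_1(t,\tau)\|-\diam\A^0\Big).
$$
Since $\A^0$ does not depend on $g_1$, the right-hand side is positive for all large multiples of $g_1$.
\end{proposition}

\begin{proof}
It suffices to consider sequences $\eps\to0$ along which $\A^\eps$ is bounded. Take a complete bounded trajectory for $g^\eps$, and fix $s_1<s_2$ and $\phi\in H_0^1$. Integrating the equation over $[\eps s_1,\eps s_2]$ gives
$$
\la\pt u(\eps s_2)-\pt u(\eps s_1),\phi\ra=\eps^{1-\rho}\la G_1(s_2,s_1),\phi\ra+o(1).
$$
For $\rho>1$ and suitable $s_1,s_2,\phi$, this contradicts boundedness. For $\rho=1$, it yields $\liminf\diam\A^\eps\geq\sup\|G_1\|$. It remains to observe that $\diam\A^\eps\leq\diam\A^0+2\dist_\HH(\A^\eps,\A^0)$.
\end{proof}

\end{document}
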